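# At Most Two Metastable Density Profiles in Quenched Immiscible Binary Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which phase-separated structures of a harmonically trapped immiscible two-component Bose gas can be metastable. In the Thomas–Fermi limit, for general masses, trap frequencies and trap offsets in up to three dimensions, we prove that every slowly evolving state has one of at most two explicit density profiles, or has extensively many unstable directions, or carries a macroscopic flow. The last alternative cannot occur in one dimension. The states may contain solitons, vortices and composite defects. The second profile is a single-species cloud that exists in an explicit parameter window and is absent at fixed atom numbers. A separate exact criterion shows that, for the reference Rb–Cs quench of Liu *et al.*, the only current-free local minimum of the mean-field grand potential is a pure Cs condensate. We conclude that, in the Thomas–Fermi limit and without macroscopic flow, a metastable density profile stores at most one bit of the quench history.

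*Introduction:* A system cooled rapidly through a phase transition can retain a record of how it ordered. That record may be held behind free-energy barriers, or it may simply relax slowly, and observations over a limited time do not distinguish the two. Immiscible condensate mixtures pose this question sharply, since experiments find a variety of long-lived domain patterns [1,2].

Liu *et al.* [3] simulated quenched $^{87}$Rb–$^{133}$Cs mixtures and found that Cs can condense inside a spontaneously formed Rb defect, producing a dark-bright solitary wave [4]. From more than 100 stochastic runs they concluded that observable patterns are probably metastable and are shaped by this defect. Imaginary-time calculations also find many competing states [5], and the bright component is known to slow thermal soliton decay [6].

Analytical work has concentrated on energy minimizers [7,8]. Closest to our question, Facchi *et al.* [9] derived the equal-pressure condition on domain walls, neglecting kinetic energy and assuming finitely many walls. For scalar bistable equations, stable layers have been classified in one dimension and constructed in higher dimensions [10], and stable solutions of unbalanced equations obey a Liouville theorem [11]. We know of no classification of the metastable states of the trapped complex two-component system.

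Here we give such a classification for states without macroscopic flow, keeping the kinetic energy and assuming no symmetry or interface regularity. It includes saddles and slowly evolving states. We also obtain an exact result at the reference parameters of Ref. [3].

*Model and Stability Criteria:* In frames rotating at the chemical potentials, the model of Ref. [3] is

$$
\hbar\,d\Psi_k=-(i+\Gamma_k)\,\mathcal P\,\frac{\delta\Omega}{\delta\Psi_k^*}\,dt+\hbar\,dW_k ,\qquad k=1,2. \tag{1}
$$

Here $\Omega$ is the Gross–Pitaevskii grand potential, $\mathcal P$ is the cutoff projector, $\Gamma_k=\hbar\gamma_k/k_BT$, and $dW_k$ is thermal noise. The stationary distribution is proportional to $e^{-\Omega/k_BT}$, and barriers around local minima of $\Omega$ give Arrhenius lifetimes at weak noise [12]. We reserve the word *metastable* for local minima; Ref. [3] uses it for any long-lived structure. We work without the projector and restore it later.

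Let $d\le3$, let the masses $m_k$ and couplings $g_{kj}$ be positive, and let $V_k\ge0$ be confining harmonic potentials with arbitrary frequencies and centers. The Thomas–Fermi limit replaces $V_k(\mathbf r)$ by $V_k(\epsilon\mathbf r)$ and takes $\epsilon\to0$ at fixed chemical potentials $\mu_k$. Put $x=\epsilon\mathbf r$, $\psi_k=g_{kk}^{1/4}\Psi_k$, $n_k=|\psi_k|^2$, and

$$
a_k=\frac{\mu_k-V_k(x)}{\sqrt{g_{kk}}},\qquad D_k=\frac{\hbar^2}{2m_k\sqrt{g_{kk}}},\qquad g=\frac{g_{12}}{\sqrt{g_{11}g_{22}}}>1 .
$$

Then $\Omega=\epsilon^{-d}F$, with $F=\int e\,dx$ and

$$
e=\sum_k\left(\epsilon^2D_k|\nabla\psi_k|^2-a_kn_k\right)+U,\qquad U=\tfrac12(n_1^2+n_2^2)+gn_1n_2 .
$$

A state is any $\psi$ with $\psi,\nabla\psi,|x|\psi\in L^2$. We exclude only the degenerate case $a_1\equiv a_2$, so $\{a_1=a_2\}$ has measure zero. Below, $j$ labels the species other than $k$, $a^+=\max(a,0)$, and $C$ denotes constants independent of $\epsilon$.

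The gradient of $F$ is

$$
R_k=H_k\psi_k,\qquad H_k=-\epsilon^2D_k\Delta+n_k+gn_j-a_k .
$$

The quadratic term in the expansion of $F[\psi+\varphi]$ is

$$
Q[\varphi]=\sum_k\langle\varphi_k,H_k\varphi_k\rangle+2\int\left(s_1^2+s_2^2+2gs_1s_2\right),\qquad s_k=\mathrm{Re}\,\psi_k^*\varphi_k. \tag{2}
$$

We measure flow by $J=\epsilon\sum_k\int|\mathrm{Im}\,\psi_k^*\nabla\psi_k|$. For bounded $\|\psi\|_2$, $J$ tends to zero whenever the kinetic part of $F$ does. A wall or soliton contributes $O(\epsilon)$ to that part, and a vortex contributes $O(\epsilon^2|\ln\epsilon|)$. A fixed number of such defects, filled or empty, therefore produces no macroscopic flow.

*Classification of Slow States:* The equilibrium profile $n^{\rm eq}$ has $n_k=a_k^+$ where $a_k>a_j$, and $n_k=0$ elsewhere. A second profile, $n^{\rm ms}=(a_1^+,0)$, is relevant when

$$
a_2\le g\,a_1^+\ \text{ everywhere},\qquad a_2>a_1^+\ \text{ somewhere}. \tag{W}
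$$

We show below that (W) can hold for at most one labeling of the species. When it does, we use that labeling.

**Theorem 1.** *For every $\delta>0$ there is $c>0$ such that, for $\epsilon<c$, every state with $\|R\|_2\le c\epsilon$ has at least one of the following properties.*

*(a) $\|n-n^{\rm eq}\|_1<\delta$, or (W) holds and $\|n-n^{\rm ms}\|_1<\delta$.*

*(b) $Q[\varphi]\le-c\|\varphi\|_2^2$ on a real subspace of dimension at least $c\epsilon^{-d}$.*

*(c) $d\ge2$ and $J\ge c$.*

*This remains true if the chemical potentials in $R$ and $Q$ are shifted by at most $c$.*

The hypothesis says that the field changes slowly compared with the trap frequencies, which are of order $\epsilon$. Local minima have $R=0$ and cannot satisfy (b). Thus, without macroscopic flow, they have at most two limiting profiles, and in one dimension no condition on flow is needed.

To prove the theorem, suppose that it fails for some $\delta$. There is then a sequence with $c\to0$ and $\epsilon\to0$ that violates (a), (b) and (c). The next two sections show that a subsequence converges to an allowed profile.

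*Local Structure:* We first need uniform bounds. Since $\psi\in L^6$ and $R\in L^2$, $\psi$ lies in the domain of the harmonic oscillator, and hence in $H^2$. Multiplying $R_k$ by $\psi_k^*$ and by $n_k\psi_k^*$, and integrating, gives

$$
\epsilon^2D_k\|\nabla\psi_k\|_2^2+\int(n_k-a_k)n_k\le\epsilon\|\psi_k\|_2,\qquad 
\int n_k^3\le C\int n_k^2+\epsilon\Big(\int n_k^3\Big)^{1/2}.
$$

Because $a_k\le C-|x|^2/C$, these imply

$$
\epsilon^2\|\nabla\psi_k\|_2^2+\int(1+|x|^2)n_k+\int n_k^3\le C. \tag{3}
$$

The equation $H_k\psi_k=R_k$ now bounds $\epsilon^2\nabla^2\psi$ in $L^2_{\rm loc}$. Gagliardo–Nirenberg interpolation with the $L^6$ bound on $\psi$ bounds $\epsilon\nabla\psi$ in $L^3_{\rm loc}$.

For $d\ge2$ we have $J\to0$ by assumption. For $d=1$, integrating $\epsilon^2D_k(\mathrm{Im}\,\psi_k^*\psi_k')'=-\mathrm{Im}\,\psi_k^*R_k$ gives $\epsilon|\mathrm{Im}\,\psi_k^*\psi_k'|\le Cc\to0$.

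We now magnify the state around a random point, a device from the study of microstructure and vortex lattices [13]. Choose $x$ uniformly in a fixed ball $B$ and set $\Phi(y)=\psi(x+\epsilon y)$. The bounds above control the expected squared $H^2$ norm of $\Phi$ on each bounded set. Along a subsequence, the law of $(x,\Phi)$ therefore converges weakly on $\overline B\times H^1_{\rm loc}$. The limit has four properties.

(i) *It is invariant under translations of $y$.* A fixed translation only moves the sampling ball by $O(\epsilon)$.

(ii) *Almost surely, $\Phi$ is a bounded analytic solution of the uniform equations*

$$
-D_k\Delta\Phi_k+\left(|\Phi_k|^2+g|\Phi_j|^2-a_k(x)\right)\Phi_k=0 .
$$

The weak equations pass to the limit because $\|R\|_2\to0$, and their solutions are analytic by elliptic regularity [14]. Moreover, $f=(|\Phi_k|^2-a_k^+)^+$ satisfies $D_k\Delta f\ge2f^2$. The Keller–Osserman theorem says that a nonnegative function with this property on all of $\mathbb R^d$ vanishes [15]. Hence $|\Phi_k|^2\le a_k^+$, and each derivative of $\Phi$ has a deterministic bound.

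(iii) *Almost surely, $\Phi_k=e^{i\theta_k}u_k$ with $\theta_k$ constant and $u_k$ real.* The current vanishes in the limit, so the phase is constant on a ball where $\Phi_k\ne0$, if there is one. Analyticity extends this to all space.

(iv) *Almost surely, the form (2) of the uniform problem is nonnegative on compactly supported variations.* Otherwise, by separability, there are a fixed $\varphi\in C_c^\infty$ and $\beta>0$ such that the open event $Q[\varphi]<-2\beta\|\varphi\|_2^2$ has positive probability. For small $\epsilon$, the variation $\varphi((\cdot-x)/\epsilon)$ then has Rayleigh quotient below $-\beta$ for a set of centers $x$ whose volume is bounded below. A maximal disjointly supported family of these variations has at least $\epsilon^{-d}/C$ members. This gives (b), a contradiction.

These properties force $\Phi$ to be constant. Call a function of $y$ a *field* if it is determined measurably by $(x,\Phi)$, commutes with translations, and has a deterministic bound together with its gradient. Write $\langle\!\langle f\rangle\!\rangle=\mathbb E\int_{[0,1]^d}f\,dy$. By (i), derivatives have zero mean.

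**Lemma.** *Let $\mathcal L=-D\Delta+M$, where $D$ is a constant positive diagonal matrix and $M$ is a real symmetric analytic matrix field. Suppose $\mathcal L\ge0$ on $C_c^\infty$ almost surely, and define*

$$
q(f,h)=\langle\!\langle\nabla f\cdot D\nabla h+f\cdot Mh\rangle\!\rangle .
$$

*If a real field $f$ has $q(f,f)\le0$, then almost surely $\mathcal Lf=0$ and $f$ is analytic.*

*Proof.* For any field $h$, test $\mathcal L\ge0$ with $h(y)\zeta(y/L)$, where $\zeta$ is a smooth cutoff. Take expectations, divide by $L^d$, and let $L\to\infty$. This gives $q(h,h)\ge0$, so Cauchy–Schwarz yields $q(f,h)=0$ for every field $h$. For an even mollifier $\sigma$, choose $h=\sigma*\sigma*\mathcal Lf$. Translation invariance gives

$$
0=q(f,h)=\langle\!\langle|\sigma*\mathcal Lf|^2\rangle\!\rangle .
$$

Shrinking $\sigma$ shows that $\mathcal Lf=0$, and analyticity follows from [14]. ∎

We apply the lemma twice. Each time we use the fact that if $w$ and $|w|$ are both real analytic, then $w$ does not change sign, since $(|w|-w)(|w|+w)=0$.

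First, the variations $ie^{i\theta_k}f$ with real $f$ show, by (iv), that the uniform operator $H_k$ is nonnegative. We have $H_k\Phi_k=0$ and $|\nabla|\Phi_k||=|\nabla\Phi_k|$ almost everywhere, so the field $|\Phi_k|$ has $q=0$. It is therefore analytic, and we may take $u_k=|\Phi_k|\ge0$.

Second, the variations $(e^{i\theta_1}f_1,e^{i\theta_2}f_2)$ with real $f_k$ give a nonnegative operator $\mathcal L$ with

$$
M_{kk}=3u_k^2+gu_j^2-a_k,\qquad M_{12}=2gu_1u_2\ge0 .
$$

The derivative $w=\partial_iu$ solves $\mathcal Lw=0$, so $q(w,w)=0$. Replacing $w$ by $(|w_1|,-|w_2|)$ cannot increase $q$; this sign reversal is familiar from competing-species equations [16]. By the lemma, each $\partial_iu_k$ has a fixed sign. Consequently

$$
\int_0^L|\partial_iu_k|\,dy_i\le\sup u_k\le C\quad\text{for every }L .
$$

Averaging gives $\langle\!\langle|\partial_iu_k|\rangle\!\rangle\le C/L$. Thus $\Phi$ is constant almost surely.

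For a constant solution, $\mathcal L\ge0$ requires $M\ge0$. If both components are nonzero, then $\det M=4(1-g^2)u_1^2u_2^2<0$. The only possibilities are therefore

$$
n=(a_1^+,0)\ \text{ with } a_2\le ga_1^+,\qquad\text{or}\qquad n=(0,a_2^+)\ \text{ with } a_1\le ga_2^+ . \tag{4}
$$

Let $S$ be the closed set of pairs $(x,n)$ allowed by (4). The functional

$$
\int_{[0,1]^d}\min\{1,\ |\nabla\Phi|+\mathrm{dist}((x,|\Phi_1|^2,|\Phi_2|^2),S)\}\,dy
$$

is bounded and continuous, and it vanishes almost surely in the limit. Its expectation along the sequence therefore tends to zero. In the original variables,

$$
\epsilon\nabla\psi\to0,\qquad \mathrm{dist}((x,n(x)),S)\to0\qquad\text{locally in measure}. \tag{5}
$$

*Global Pressure Balance:* Statement (5) still permits arbitrary arrangements of pure domains, including very fine ones. Force balance removes this freedom. Direct differentiation gives the stress identity

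$$
\sum_l\partial_l\Big(2\epsilon^2\sum_kD_k\,\mathrm{Re}\,\partial_i\psi_k^*\partial_l\psi_k-\delta_{il}\,e\Big)
=\sum_k\left(n_k\partial_ia_k-2\,\mathrm{Re}\,R_k^*\partial_i\psi_k\right). \tag{6}
$$

Define the pressures $P_k=(a_k^+)^2/2$ and the open sets $G_k=\{a_k>a_j^+\}$. Take a ball $B'$ with closure in $G_2$. There $\Pi=P_2-P_1$ is continuously differentiable and bounded below by a positive constant. Let $\chi=1$ where $n$ is closer to $(a_1^+,0)$ than to $(0,a_2)$, and $\chi=0$ elsewhere.

Every term in the stress is bounded in $L^{3/2}(B')$, so convergence in measure implies convergence in $L^{4/3}(B')$. By (5), the gradient terms tend to zero in that space, and

$$
-e=P_2-\chi\Pi+o(1),\qquad \sum_kn_k\nabla a_k=\nabla P_2-\chi\nabla\Pi+o(1).
$$

The last term of (6) tends to zero in $L^1$, since $\|R\|_2\|\nabla\psi\|_2\le Cc$. For $d\le3$, $L^1(B')$ embeds in $W^{-1,4/3}(B')$. Substitution in (6) cancels the trap forces and leaves

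$$
\Pi\,\nabla\chi\to0\quad\text{in }W^{-1,4/3}(B'). \tag{7}
$$

We divide by $\Pi$ and apply the Nečas inequality [17],

$$
\|\chi-\bar\chi\|_{L^{4/3}(B')}\le C\|\nabla\chi\|_{W^{-1,4/3}(B')},
$$

where $\bar\chi$ is the mean over $B'$. Since $\chi$ takes only the values 0 and 1, a subsequence converges to one of these constants. Overlapping balls must give the same constant. Thus each connected component of $G_2$, and likewise of $G_1$, is filled by a single species in the limit. Almost everywhere outside $G_1\cup G_2$, both $a_k\le0$ and the densities tend to zero. By (3), the convergence holds in $L^1(\mathbb R^d)$.

If every component of $G_k$ holds species $k$, the limit is $n^{\rm eq}$. Otherwise, say a component $G$ of $G_2$ holds species 1. By (4), $0<a_2\le ga_1^+$ throughout $G$, so $a_1>0$ there.

It follows that $p=a_2-a_1$ is positive on the bounded set $G$ and vanishes on its boundary. Hence $p$ has an interior maximum. Being a polynomial of degree at most two, it is concave, and $\{p>0\}$ is connected. Therefore

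$$
G=G_2=\{p>0\},
$$

and this set is an ellipsoid. Outside it $a_2\le a_1$, so (W) holds.

The set $\{p<0\}$ is unbounded, so the same argument rules out species 2 filling a component of $G_1$. It also shows that (W) cannot hold for both labelings. The limit is therefore $n^{\rm ms}$. Either limit contradicts the failure of (a), which proves Theorem 1. ∎

*Dependence on Quench Parameters:* The first profile always occurs. Indeed, $n^{\rm eq}$ is the pointwise minimizer of $U-\sum_ka_kn_k$, unique almost everywhere. Testing $F$ with smooth approximations to $\sqrt{n^{\rm eq}}$ then shows that ground states converge to it. The second profile occurs whenever (W) holds strictly.

**Theorem 2.** *Suppose that (W) holds with $a_2<ga_1^+$ everywhere, and let $\eta>0$ be the ground state of species 1 alone. For small $\epsilon$, $(\eta,0)$ is a local minimum, and its profile tends to $n^{\rm ms}$. Let $\Delta\Omega$ be the least rise of $\Omega$ needed along a continuous path to a state of lower $\Omega$. Then $1/C\le\Delta\Omega\le C$.*

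*Proof.* We use the standard fact that $\eta^2\to a_1^+$ locally uniformly. The lower bound follows by using multiples of the first Dirichlet eigenfunction of a small ball as subsolutions. The upper bound follows by magnification and (ii). By (3), convergence also holds in $L^1$.

Let $H_k^0$ be the operators at $(\eta,0)$. Then $H_1^0\ge0$, because it annihilates $\eta>0$. The potential $g\eta^2-a_2$ in $H_2^0$ has a positive lower bound independent of small $\epsilon$. With $Y=\langle\psi_2,H_2^0\psi_2\rangle$, expansion in the manner of Ref. [18] gives

$$
F[\psi]-F[\eta,0]=\langle\psi_1,H_1^0\psi_1\rangle+Y+\tfrac12\int(n_1-\eta^2+gn_2)^2-\tfrac12(g^2-1)\int n_2^2 . \tag{8}
$$

The Sobolev inequality gives $\int n_2^2\le C\epsilon^{-d}Y^2$, so (8) is at least $Y-C_1\epsilon^{-d}Y^2$ for a constant $C_1$. This proves local minimality. Any path to lower $F$ must cross $Y=\epsilon^d/(2C_1)$, and hence $\Delta\Omega\ge1/(4C_1)$.

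For the upper bound, choose $x_0\in G_2$. Let $\zeta$ equal 1 within distance $\epsilon L$ of $x_0$ and fall linearly to 0 at distance $\epsilon(L+1)$. Consider the path

$$
\psi=\big((1-t\zeta)\eta,\ t\zeta\sqrt{a_2(x_0)}\big),\qquad 0\le t\le1 .
$$

For fixed $L$, (8) is $O(\epsilon^d)$ along this path. At $t=1$ it equals

$$
\epsilon^d\left[-v_dL^d\,\Pi(x_0)+O(L^{d-1})+o(1)\right],
$$

where $v_d$ is the volume of the unit ball. This is negative for sufficiently large fixed $L$ and small $\epsilon$. ∎

For concentric traps with common axes and $\mu_k>0$, each $a_k$ is affine in $|x|^2$ along every ray. It therefore suffices to check (W) at the center and at the edge of cloud 1. With $\kappa_i=m_2\omega_{2i}^2/(m_1\omega_{1i}^2)$, the condition becomes

$$
\sqrt{\frac{g_{22}}{g_{11}}}<\frac{\mu_2}{\mu_1}\le\min\Big\{\frac{g_{12}}{g_{11}},\ \min_i\kappa_i\Big\}. \tag{9}
$$

Inside this window, a cloud of species 1 is metastable against nucleating a core of species 2.

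*Role of Atom-Number Conservation:* Fixing both atom numbers removes even this choice.

**Corollary.** *Suppose $V_1/\sqrt{g_{11}}-V_2/\sqrt{g_{22}}$ is not constant. Consider local minimizers of the energy at fixed $\int n_k=N_k>0$, and assume $J\to0$ if $d\ge2$. As $\epsilon\to0$, their densities converge in $L^1$ to the unique Thomas–Fermi ground state with these numbers.*

*Proof.* Each minimizer is stationary for some multipliers $\mu_k\ge0$, and $Q$ has at most two negative directions. Three fixed, disjointly supported bumps in component $k$ each have $Q\le C-\mu_k/C$. The multipliers are therefore bounded, and we may pass to a subsequence on which they converge.

Theorem 1 applies, and $n^{\rm ms}$ is excluded because both $N_k>0$. The remaining profile $n^{\rm eq}$ uniquely minimizes $\int(U-\sum_ka_kn_k)$. It is thus the unique Thomas–Fermi minimizer with the prescribed numbers, so the limit does not depend on the subsequence. ∎

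*Composite Defects at Finite Trap Strength:* We now set $\epsilon=1$. If $\psi_k$ is real up to a constant phase $\theta$, the variation $ie^{i\theta}f$ of that component, with $f$ real, has $Q=\langle f,H_kf\rangle$. A local minimum must then have $H_k\ge0$. If $\psi_k$ changes sign, it is not the lowest eigenfunction of $H_k$, so this condition fails. By this standard nodal argument, a stationary dark-bright wave is never metastable, even at fixed atom numbers. The same condition yields an exact exclusion criterion.

**Theorem 3.** *Let $h_k=-\hbar^2\Delta/2m_k+V_k$ and $\lambda=g_{12}/g_{11}$. Suppose that*

$$
A=\lambda(h_1-\mu_1)-(h_2-\mu_2)
$$

*is positive definite. Then the only local minimum of $\Omega$ in which species 2 carries no current is, up to a phase, the ground state of species 2 alone.*

*Proof.* As in (iii), $\psi_2$ is real up to a constant phase, so $H_2\ge0$. Since $H_1\psi_1=0$,

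$$
0\ge\langle\psi_1,(gH_1-H_2)\psi_1\rangle=g_{22}^{-1/2}\langle\psi_1,A\psi_1\rangle+(g^2-1)\int n_1n_2 .
$$

Hence $\psi_1=0$. For any $f$ we then have

$$
F[0,f]-F[0,\psi_2]=\langle f,H_2f\rangle+\tfrac12\int(|f|^2-n_2)^2\ge0 .
$$

This identifies $\psi_2$ as the single-species ground state, which is unique up to a phase. The global minimum is current-free, so it is this state. ∎

For traps with common axes and relative offsets $b_i$, and for $\lambda>\max(m_1/m_2,\kappa_i)$, $A$ is a harmonic oscillator. Its lowest eigenvalue is

$$
E_A=\mu_2-\lambda\mu_1+\sum_i\left[\frac{\hbar\omega_{1i}}2\sqrt{\Big(\lambda-\frac{m_1}{m_2}\Big)(\lambda-\kappa_i)}-\frac{m_1\omega_{1i}^2b_i^2}{2}\,\frac{\lambda\kappa_i}{\lambda-\kappa_i}\right]. \tag{10}
$$

*Effects of Damping and Cutoff:* Without noise or projector, Eq. (1) gives

$$
\dot F=-\frac2\hbar\sum_k\Gamma_k\sqrt{g_{kk}}\,\|R_k\|_2^2 .
$$

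The functional $F$ is bounded below uniformly in $\epsilon$. For initial states with $F\le C$, the inequality $\|R\|_2>c\epsilon$ can therefore hold for a total time of at most $C/(c^2\epsilon^2\min_k\Gamma_k)$. Theorem 1 applies at all other times. This bounds the total time spent in any third pattern that has neither macroscopic flow nor extensive instability.

Theorem 1 also holds for stationary states of the projected functional, with $(\delta,c)$ replaced by $(2\delta,c/2)$, once the oscillator-basis cutoff is high enough for the given $\epsilon$. To see this, take a sequence of counterexamples with increasing cutoff. Testing each equation with its own solution bounds the sequence in the energy space. A subsequence converges weakly there, and strongly in $L^2\cap L^4$, to a stationary state of $F$. That state satisfies (a), (b) or (c). The corresponding property passes back to the sequence by convergence of the densities, by approximation of the finite-dimensional negative subspace, or by lower semicontinuity of $J$. This is a contradiction.

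*Experimental Relevance:* Take Rb as species 1 and Cs as species 2, with the parameters of Ref. [3]. Then $\kappa_z=2.09$, $\kappa_\perp=2.38$, $\sqrt{g_{22}/g_{11}}=1.35$ and $\lambda=5.38$. Three consequences follow.

(i) The reference quench has $\mu_1/k_B=2.13$ nK and $\mu_2/k_B=14.9$ nK. With axial and transverse offsets of $1\,\mu$m, Eq. (10) gives $E_A/k_B\approx8.7$ nK. The interspecies coupling printed in Ref. [3] is twice the standard one; using it gives $6.5$ nK. Theorem 3 applies in both cases. No current-free arrangement of Rb and Cs domains is therefore a local minimum of the mean-field grand potential for this quench.

(ii) This is consistent with the persistence seen in the simulations. The reservoir growth time for Cs is at least $k_BT/(2\gamma_2\mu_2)\approx2.5$ s, comparable to the 2–3 s of evolution reported. It suggests that the observed patterns are slow transients. Their dependence on the early defect dynamics is not in question.

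(iii) In the Thomas–Fermi limit with concentric traps, the window (9) is

$$
1.35<\mu_{\rm Cs}/\mu_{\rm Rb}\le2.09 ,
$$

and the window with the species exchanged is empty. The quenches in Figs. 2–4 of Ref. [3] have ratios 7.0, 2.7 and 11.4, all above it. A quench into the window could test whether Cs growth inside an Rb defect selects the core–shell equilibrium over the metastable pure Rb cloud.

*Conclusions:* In the Thomas–Fermi limit, a metastable state without macroscopic flow has either the equilibrium profile or, within an explicit window, a single-species profile. At fixed atom numbers only the equilibrium profile remains. Composite defects can thus govern the transient patterns and may select the outcome, but they cannot create a third metastable profile of this kind.

Theorem 1 is asymptotic and gives no explicit value of $c$, while Theorem 3 is exact for the mean-field functional. We have not included thermal renormalization or computed the probability of forming a defect. Whether a local minimum in two or three dimensions can sustain a macroscopic flow remains open.
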